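\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand\introsubsec[1]{\smallskip\noindent\textbullet~\textbf{#1.}~}
\newcommand\subsubsec[1]{\smallskip\noindent\textbullet~\emph{#1.}~}
\def\pa{\partial}
\def\bp{\bar\partial}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\bb{{\boldsymbol\beta}}
\def\bs{{\boldsymbol\sigma}}
\def\bt{{\boldsymbol\tau}}
\def\Im{\operatorname{Im}}
\def\Res{\operatorname{Res}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\UU{\mathcal{U}}
\def\XX{\mathcal{X}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\sn{\mathsf{n}}
\def\sw{\mathsf{w}}
\def\sV{\mathsf{V}}
\def\la{\langle}
\def\ra{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
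\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg*}{Example}
\newtheorem*{egs*}{Examples}

\begin{document}
\title[Ward's equations and BPZ equations in arbitrary genus]{Ward's equations and the classification of BPZ equations for the Coulomb gas in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gaussian free field with background charges on a compact Riemann surface. We extend the Ward identity of Kang and Makarov to all deformations of the complex structure, and obtain Ward's equations of Eguchi-Ooguri type and the BPZ equations of every level in every genus. We then prove the converse: for every genus, every complex central charge and every pair $(r,s)$, we determine exactly which Coulomb gas correlation functions solve the $(r,s)$ BPZ equation. In positive genus, and in the presence of a non-zero charge, we show that no non-zero string of Fock module fields has identically vanishing correlation.
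\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

On the Riemann sphere, inserting the Virasoro field into a correlation function amounts to differentiating in the positions of the other fields, so each singular vector that decouples yields a linear differential equation \cite{BPZ}. Eguchi and Ooguri \cite{EO} found that in positive genus one must also differentiate in the moduli; see also \cite{VV}. Kang and Makarov \cite{KM} gave a mathematical treatment for the Gaussian free field with background charges. They proved a Ward identity for meromorphic vector fields on any compact surface. In genus zero and one they derived Ward's equations and the BPZ equations of levels two and three. Versions for the annulus and for multiply connected planar domains, with BPZ equations of level two, were obtained in \cite{BKT,ABK}.

This paper has two goals. The first is to remove the restrictions on the genus and on the level (Theorems~\ref{A}--\ref{C}). The second and main one is to decide exactly when the resulting equations hold (Theorems~\ref{D} and~\ref{E}).

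\introsubsec{Puncture operator}
Let $M$ be a compact Riemann surface of genus $g$ and let $\chi=2-2g$. Fix $b\in\C$ and put
$$c=1-12b^2,\qquad \lambda(\sigma)=\tfrac12\sigma^2-b\sigma.$$
Let $\rho$ be a conformal metric of constant curvature and area one. Let $H$ be the real symmetric kernel defined by
$$\pa\bp H(\cdot,w)=\pi(\delta_w-\rho),\qquad \int H(\cdot,w)\rho=0.$$
Integrals of $(1,1)$-differentials are taken against $\dd x\,\dd y$. Consider distinct points $z_0,\dots,z_n$, called \emph{nodes}, each with a local chart. Put $H^*=H-\log|z-w|^2$ near $(z_j,z_j)$, and $H^*=H$ near $(z_j,z_k)$ for $j\ne k$. For a divisor $\bs=\sum\sigma_j\cdot z_j$ with complex charges satisfying the neutrality condition
\begin{equation}\label{NC}
\sum_j\sigma_j=b\chi,
\end{equation}
we set
$$\PP_\bs=\exp\Big(\frac12\sum_{j,k}\sigma_j\sigma_kH^*(z_j,z_k)\Big)\prod_j\rho(z_j)^{-b\sigma_j}.$$
This is the Coulomb gas correlation function, or puncture operator, of \cite{KM}. There it is defined up to a constant depending on $M$. We fix the constant because $M$ will vary.

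Given a background charge $\bb$ satisfying \eqref{NC}, we use the notation of \cite{KM}: $\Phi_\bb$ is the single-valued modification of the Gaussian free field, $\OO_\bb[\bt]$ are the OPE exponentials, and $\FF_\bb$ is the extended OPE family; see Section~\ref{s:Fock}. The Virasoro field is
$$T_\bb=-\tfrac12J_\bb*J_\bb+ib\,\pa J_\bb,\qquad J_\bb=\pa\Phi_\bb.$$
The points of $\bb$ are always counted among the nodes. We also need the holomorphic Schwarzian form
$$S=\E\,T-b^2\big(\pa^2\log\rho-\tfrac12(\pa\log\rho)^2\big)$$
of order $c/12$, where $T$ is the Virasoro field of the unmodified theory. It does not depend on the charges.

\introsubsec{Ward identity for deformations of the surface}
Let $\mu$ be a smooth Beltrami differential that vanishes near the nodes, and let $M_\ve$ be the surface with complex structure $\ve\mu$, $\ve\in\C$. The charts at the nodes are still holomorphic on $M_\ve$, so correlations become functions of $\ve$. We write $\delta_\mu$ for the Wirtinger derivative $\pa_\ve$ at $\ve=0$.

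\begin{main}\label{A}
In every genus, and for every string $\XX$ of fields in $\FF_\bb$,
$$\delta_\mu\big(\PP_\bb\,\E\,\XX\big)=-\frac1\pi\int\mu\;\PP_\bb\,\E\,(T_\bb-S)\XX.$$
\end{main}

\begin{egs*}
(a) Let $v$ be a meromorphic vector field with no poles at the nodes, and let $\mu=\bp(\kappa v)$, where the cutoff $\kappa$ removes small discs around the poles. Then $\delta_\mu$ is the $\C$-linear part $\LL_v^+$ of the Lie derivative. We recover the Ward identity \cite[Theorem~C]{KM}, with the residues at the poles taken of the $1$-differential $v(T_\bb-S)$.

(b) On $\C/(\Z+\tau\Z)$, let $\mu$ depend only on $\Im z$ and be supported near the cycle $[0,1]$. Then $\delta_\mu$ is a multiple of $\pa_\tau$, and we recover the Eguchi-Ooguri equations of \cite{KM}.
\end{egs*}

\introsubsec{Ward's equations of Eguchi-Ooguri type}
We uniformize $M$ as follows, and in each case we define a vector field $v_\xi$ with a simple pole at $\xi$.
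\begin{itemize}
\item If $g=0$, then $M=\widehat\C$, there are no moduli, and $v_\xi(z)=1/(\xi-z)$.
\item If $g=1$, then $M=\C/(\Z+\tau\Z)$, the modulus is $m_1=\tau$, and $v_\xi(z)=\zeta(\xi-z)+2\eta_1z$. Here $\zeta$ is the Weierstrass function and $\eta_1=\zeta(1/2)$.
\item If $g\ge2$, then $M=\Omega/\Gamma$ for a marked Schottky group $\Gamma$, with three of the fixed points of the generators placed at $0,1,\infty$. The moduli $m_1,\dots,m_{3g-3}$ are the other fixed points and the multipliers, and $v_\xi$ is the Poincar\'e series of Bers \cite{Bers},
$$v_\xi(z)=\sum_{\gamma\in\Gamma}\frac{z(z-1)\,\gamma'(\xi)^2}{\gamma\xi\,(\gamma\xi-1)(\gamma\xi-z)}.$$
\end{itemize}
Let $Q_\nu$ be the holomorphic quadratic differential representing the cotangent vector $\dd m_\nu$, that is, $\delta_\mu m_\nu=-\frac1\pi\int\mu Q_\nu$. For $g=1$ we have $Q_1=2\pi i$. Put
$$\nabla_\xi=\LL^+_{v_\xi}+\sum_\nu Q_\nu(\xi)\frac{\pa}{\pa m_\nu}.$$

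\begin{main}\label{B}
In the uniformizing chart, for every string $\XX$ of fields in $\FF_\bb$,
$$\E\,T_\bb(\xi)\XX=\E\,T_\bb(\xi)\,\E\,\XX+\nabla_\xi\E\,\XX,\qquad
\E\,T_\bb(\xi)=S(\xi)+\nabla_\xi\log\PP_\bb.$$
\end{main}

For $g=1$ the first equation is \cite[Theorem~E]{KM}.

\introsubsec{BPZ equations of all levels}
Let $a,a'$ be the roots of $2x(x+b)=1$, so that $a+a'=-b$ and $aa'=-\frac12$. For $r,s\in\Z$ put
$$\sigma_{r,s}=(r-1)a+(s-1)a'=b+ra+sa'.$$
We call a charge \emph{degenerate} if it equals $\sigma_{r,s}$ for some $r,s\ge1$. For such $r,s$, the Verma module of dimension $\lambda(\sigma_{r,s})$ has a singular vector $\Delta_{r,s}$ of level $rs$. The recursion \eqref{recursion} below turns it into the \emph{BPZ operator}
$$\DD_{r,s}=\pa_{z_0}^{rs}+\text{terms of lower order in }\pa_{z_j},\ \pa_{m_\nu}.$$
When the other fields are differentials, it depends on them only through their conformal dimensions.

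\begin{main}\label{C}
Suppose that $\bb+\bt$ has charge $\sigma_{r,s}$ at $z_0$, where $r,s\ge1$. Then in every genus, and for every string $\XX$ of fields in $\FF_\bb$ placed at the other nodes,
$$\DD_{r,s}\big(\PP_\bb\,\E\,\OO_\bb[\bt]\XX\big)=0.$$
\end{main}

The form of Theorems~\ref{A}--\ref{C} is the one predicted in \cite{EO}, and they have rigorous counterparts in other settings. Tuite and Welby \cite{TW} obtain Ward identities in Schottky coordinates for vertex operator algebras, and Dub\'edat \cite{Dub} constructs the Virasoro action by deformations in the context of SLE. Ward identities on general surfaces are proved in \cite{Oik} for Liouville theory and in \cite{XX} for its compactified imaginary version. Wu and Xu \cite{WX} derive the BPZ equations of all levels for Liouville theory in genus zero.

\introsubsec{The converse to the BPZ equations}
The operator $\DD_{r,s}$ sees only the conformal dimension at $z_0$. Two charges have that dimension, namely $\sigma_{r,s}$ and its reflection $\sigma_{-r,-s}=2b-\sigma_{r,s}$. For the second, the validity of the equation depends on the genus, on the other charges, and on the arithmetic of $a/a'$. Our main result gives the full answer.

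\begin{main}\label{D}
Let $b\in\C$, $g\ge0$, and $r,s\ge1$. Let $\sigma_0,\dots,\sigma_n\in\C$ satisfy \eqref{NC} and $\lambda(\sigma_0)=\lambda(\sigma_{r,s})$. Then $\DD_{r,s}\PP_\bs=0$, identically in the nodes and the moduli, if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\sigma_0=\sigma_{r,s}$;
\item[(ii)] $ka+la'=0$ for some $1\le k\le r$, $1\le l\le s$;
\item[(iii)] $g=0$, and one can write $\sigma_j=\sigma_{r_j,s_j}$ with $r_j,s_j\ge1$ $(1\le j\le n)$ so that
$$\sum_j(r_j-1)=r-1,\qquad\sum_j(s_j-1)=s-1;$$
\item[(iv)] $g=0$, the charges $\sigma_1,\dots,\sigma_n$ are degenerate, and $ka=la'$ for some $1\le k\le r$, $1\le l\le s$.
\end{enumerate}
\end{main}

Case (ii) requires $c\le1$, and case (iv) requires $c\ge25$.

\begin{eg*}
Let $3a=2a'$, so that $c=26$. On the sphere, take six charges $a$, two charges $a'$, and the neutralizing charge at $z_0$. By (iv), $\PP_\bs$ solves the equation $\DD_{4,5}\PP_\bs=0$ of order $20$, although none of (i)--(iii) holds.
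\end{eg*}

Some parts of Theorem~\ref{D} have known algebraic sources. Cases (i) and (ii) are those in which $\Delta_{r,s}$ vanishes in the Fock module; see \cite{FF,SSAFR}. For $g=0$ and $n\le2$ the question reduces to the fusion formula of Feigin and Fuchs \cite{FF}. For generic $b$, the sufficiency of (iii) corresponds, through the Jack polynomial formula of Mimachi and Yamada \cite{MY}, to a vanishing theorem of Sergeev and Veselov \cite{SV}. To our knowledge the necessity of the list in general, the exceptional case (iv), and the next theorem are new.

\introsubsec{Absence of further equations}
At a node of charge $\sigma$, the OPE products of the exponential with derivatives of $\Phi_\bb$ form a tensor product $F_\sigma\otimes F_\sigma^*$ of two copies of a Fock module. The star marks the anti-holomorphic copy. We write $\la X\ra_\bs$ for the correlation of $X\in\bigotimes_j(F_{\sigma_j}\otimes F^*_{\sigma_j})$, normalized by $\la1\ra_\bs=\PP_\bs$. Let $\iota_\sigma$ be the canonical map from the Verma module $\sV_{\lambda(\sigma)}$ to $F_\sigma$.

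A \emph{Virasoro equation for $\PP_\bs$ at $z_0$} is a vector $\sw\in\sV_{\lambda(\sigma_0)}$ such that $\la\iota_{\sigma_0}\sw\ra_\bs=0$ for all surfaces of genus $g$, all positions of the nodes, and all charts.

\begin{main}\label{E}
Let $\sigma_0,\dots,\sigma_n\in\C$ satisfy \eqref{NC}.
\begin{enumerate}
\item[(a)] Suppose that $g\ge1$ and that some $\sigma_j$ is not zero. If, on a single surface $M$, we have $\la X\ra_\bs=0$ for all positions of the nodes and all charts, then $X=0$. In particular, the Virasoro equations at $z_0$ are exactly the elements of $\ker\iota_{\sigma_0}$.
\item[(b)] In any genus, $\PP_\bs$ has a non-zero Virasoro equation at $z_0$ if and only if either $\sigma_0$ is degenerate, or $g=0$ and all of $\sigma_1,\dots,\sigma_n$ are degenerate.
\end{enumerate}
\end{main}

Neither hypothesis in (a) can be dropped. The statement fails for $g=0$ by Theorem~\ref{D}(iii), and it fails for $b=0$, $\bs=\boldsymbol0$ because $\E\,J=0$.

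\section{OPE family and Fock modules}\label{s:Fock}

In this section we encode all correlations in one generating function and collect the facts about singular vectors that we need.

\subsection{Generating function}
Given $\bs$ satisfying \eqref{NC} and finitely many complex parameters $t_{jk},t^*_{jk}$, consider the distribution
$$\ell(f)=\sum_j\Big(\sigma_jf(z_j)+\sum_{k\ge1}\frac{t_{jk}\,\pa^kf(z_j)+t_{jk}^*\,\bp^kf(z_j)}{(k-1)!}\Big).$$
We set
$$\log\PP[\ell]=\tfrac12(\ell\otimes\ell)H^*-b\,\ell(\log\rho),\qquad
u_\ell(\xi)=\ell\big(H(\xi,\cdot)\big),\qquad h_\ell=u_\ell-b\log\rho.$$
The curvature equation reads
\begin{equation}\label{curv}
\pa\bp\log\rho=-\pi\chi\rho.
\end{equation}
Since $\ell(1)=b\chi$, it gives $\pa\bp h_\ell=\pi\ell$. For a polynomial $X$ in variables $x_{jk},x^*_{jk}$ define
$$\la X\ra\equiv\la X\ra_\bs=X(\pa_t,\pa_{t^*})\,\PP[\ell]\,\big|_{t=t^*=0}.$$

On neutral test distributions, $i\Phi_\bb$ is the Gaussian field with mean $h_\bb$ and covariance $H$, and the OPE renormalization replaces $H$ by $H^*$. Thus, if $\bs=\bb+\bt$, the OPE exponential of $(\ell-\bb)(i\Phi_\bb)$ has expectation $\PP[\ell]/\PP_\bb$. Differentiating in the parameters, we obtain
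\begin{equation}\label{dict}
\PP_\bb\,\E\,\XX=\la X\ra_{\bb+\bt}.
\end{equation}
Here the string $\XX$ is obtained from $\OO_\bb[\bt]$ by letting $x_{jk}$ and $x_{jk}^*$ act as OPE multiplication at $z_j$ by $i\pa^k\Phi_\bb/(k-1)!$ and $i\bp^k\Phi_\bb/(k-1)!$. The node $z_j$ may be a point of $\bb$.

By a \emph{string of fields in $\FF_\bb$} we mean a linear combination of such $\XX$ and of their derivatives in the charges of $\bt$ along the hyperplane $\sum\tau_j=0$. These derivatives produce the factors $\Phi_\bb(z_j,z_k)$ and their OPE powers. The identities of Section~\ref{s:Ward} are linear and entire in the charges, so they may be differentiated. It therefore suffices to prove them for $\la X\ra$.

\subsection{Modes of the current field and of the Virasoro field}
The fields $iJ_\bb(\xi)$ and $T_\bb(\xi)$ correspond to the polynomials $x_1$ and $\frac12x_1^2+bx_2$ at an extra node $\xi$ of charge zero. Inserting them multiplies $\PP[\ell]$ by $\pa h_\ell(\xi)$ and by
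\begin{equation}\label{Tins}
\tfrac12(\pa h_\ell)^2+b\,\pa^2h_\ell+\E\,T
=\tfrac12(\pa u_\ell)^2+b\rho\,\pa(\rho^{-1}\pa u_\ell)+S,
\end{equation}
respectively, where $\E\,T(\xi)=\frac12\pa_z\pa_wH^*(\xi,\xi)$. Near $z_j$ we have
$$\pa h_\ell(\xi)=\frac{\sigma_j}{\xi-z_j}+\sum_{k\ge1}\frac{k\,t_{jk}}{(\xi-z_j)^{k+1}}+\sum_{k\ge1}(\xi-z_j)^{k-1}\,\pa_{t_{jk}}\log\PP[\ell].$$
Hence, at a node of charge $\sigma$, the modes of $iJ_\bb$ act on $F_\sigma=\C[x_1,x_2,\dots]$ by $\alpha_{-k}=x_k$, $\alpha_0=\sigma$, and $\alpha_k=k\,\pa_{x_k}$. The modes of $T_\bb$ are then given by the usual formula $L_l=\frac12\sum_k{:}\alpha_{l-k}\alpha_k{:}-b(l+1)\alpha_l$. In other words,
\begin{equation}\label{modes}
\la T_\bb(\xi)X\ra=\sum_{l\in\Z}(\xi-z_j)^{-l-2}\la L_l^{(j)}X\ra
\end{equation}
near $z_j$, where the superscript indicates the node. We give $x_k$ \emph{level} $k$. Then $L_0=\lambda(\sigma)+\text{level}$, and for $l\ge1$,
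\begin{align}
L_l&=\sum_{k\ge1}(k+l)x_k\pa_{x_{k+l}}+\frac12\sum_{k=1}^{l-1}k(l-k)\pa_{x_k}\pa_{x_{l-k}}+l\big(\sigma-(l+1)b\big)\pa_{x_l},\label{Lplus}\\
L_{-l}&=\sum_{k\ge1}kx_{k+l}\pa_{x_k}+\frac12\sum_{k=1}^{l-1}x_kx_{l-k}+\big(\sigma+(l-1)b\big)x_l.\label{Lminus}
\end{align}
The operators $L_l^*$ on $F_\sigma^*=\C[x_1^*,x_2^*,\dots]$ are given by the same formulas.

\subsection{Singular vectors}
A \emph{singular vector} is a non-zero homogeneous vector annihilated by all $L_l$ with $l\ge1$. Level zero is allowed. Let $\UU$ be the enveloping algebra of the Lie algebra spanned by $L_{-1},L_{-2},\dots$. It has no zero divisors. The Verma module $\sV_\lambda$ of central charge $c$ is the free module $\UU|\lambda\ra$, and $\iota_\sigma$ is the Virasoro homomorphism sending $|\lambda(\sigma)\ra$ to $1\in F_\sigma$. We use two classical results.

\smallskip
\noindent(F1) (Feigin and Fuchs \cite{FF}; see \cite[(29)]{Kent}, with $t=2a^2$.) For $r,s\ge1$ and $\lambda=\lambda(\sigma_{r,s})$, the module $\sV_\lambda$ has a singular vector $\Delta_{r,s}=(L_{-1}^{rs}+\cdots)|\lambda\ra$ of level $rs$. If one sets $L_{-l}=0$ for $l\ge3$, the operator in parentheses becomes a polynomial in commuting variables $L_{-1},L_{-2}$, and its square is
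$$\prod_{k=1}^r\prod_{l=1}^s\Big(L_{-1}^2-2\big((2k-r-1)a+(2l-s-1)a'\big)^2L_{-2}\Big).$$

\noindent(F2) (\cite{TK,FF}; see also \cite[Section~2.3.2]{Odake}.) At each level the determinant of $\iota_\sigma$ is a non-zero constant times a product of factors $\sigma-\sigma_{r,s}$ with $r,s\ge1$. In particular, $\iota_\sigma$ is bijective if $\sigma$ is not degenerate.

\begin{lem}\label{lead}
A singular vector $\psi\in F_\sigma$ of level $N$ has a non-zero coefficient at $x_1^N$. In particular, it is unique up to a scalar.
\end{lem}

\begin{proof}
Let $x_1^Kf(x_2,x_3,\dots)$ be the part of $\psi$ of highest degree in $x_1$. By \eqref{Lplus}, the coefficient of $x_1^{K+1}$ in $L_l\psi$ is $(l+1)\pa_{x_{l+1}}f$. It vanishes for all $l\ge1$, so $f$ is constant and $K=N$.
\end{proof}

\begin{lem}\label{null}
Suppose that $\lambda(\sigma_0)=\lambda(\sigma_{r,s})$. Then $\iota_{\sigma_0}\Delta_{r,s}=0$ if and only if condition \textup{(i)} or \textup{(ii)} of Theorem~\ref{D} holds.
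\end{lem}

\begin{proof}
By Lemma~\ref{lead}, the vector vanishes exactly when its coefficient at $x_1^{rs}$ does. By \eqref{Lminus}, modulo the ideal $(x_2,x_3,\dots)$ the operators $L_{-1}$, $L_{-2}$ and $L_{-l}$ $(l\ge3)$ act as multiplication by $\sigma_0x_1$, $\frac12x_1^2$ and $0$. By (F1) the coefficient is therefore
$$\pm\prod_{k=1}^r\prod_{l=1}^s\big(\sigma_0-(2k-r-1)a-(2l-s-1)a'\big).$$
This is zero for $\sigma_0=\sigma_{r,s}$, and it equals $\pm2^{rs}\prod_{k,l}(ka+la')$ for $\sigma_0=\sigma_{-r,-s}$.
\end{proof}

\section{Ward's equations and BPZ equations}\label{s:Ward}

Theorems~\ref{A}--\ref{C} all follow from one variational formula for $\PP[\ell]$. Its quadratic term comes from the classical Hadamard-type variation of the Green function. Its linear term comes from the variation of the metric.

\subsection{Ward identity}
We allow any smooth family of Beltrami differentials $\mu_\ve=\ve\mu+O(|\ve|^2)$ that vanish in a fixed neighborhood of the nodes. Let $\rho_\ve$ be the area forms of a smooth family of constant curvature metrics of area one on $M_\ve$. A dot denotes $\pa_\ve$ at $\ve=0$. We write $\dot\rho=f\rho$, so that $\int f\rho=0$, and we put $H_z=H(z,\cdot)$.

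\begin{lem}
We have
\begin{equation}\label{varrho}
\pa\bp f+\pi\chi\rho f=\pa\big(\rho^{-1}\pa(\rho\mu)\big),
\end{equation}
and, for $z$ and $w$ near the nodes,
\begin{equation}\label{varH}
\dot H(z,w)=-\frac1\pi\int\mu\,\pa H_z\,\pa H_w-\int(H_z+H_w)f\rho.
\end{equation}
\end{lem}

\begin{proof}
Locally, $M_\ve$ has a holomorphic coordinate $z+\ve V+O(|\ve|^2)$ with $\bp V=\mu$; see \cite[Chapter~V]{Ahl}. Let $\tilde\rho_\ve$ be the density of the metric in this coordinate, and let $\tilde f$ be the variation of $\log\tilde\rho_\ve$. Changing variables gives $f=\tilde f+DV$, where $D=\rho^{-1}\pa\rho$ denotes the operator $V\mapsto\rho^{-1}\pa(\rho V)$. By \eqref{curv},
$$\pa\bp\tilde f+\pi\chi\rho\tilde f=0,\qquad \bp DV=D\mu-\pi\chi\rho V.$$
Applying $\pa$ to the second identity and adding the first, we get \eqref{varrho}.

Let $\Box_\ve$ be the operator $\pa\bp$ of $M_\ve$, from functions to area forms. Its Dirichlet form is
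$$-\int k\,\Box_\ve k=\int\frac{(\pa k-\bar\mu_\ve\bp k)(\bp k-\mu_\ve\pa k)}{1-|\mu_\ve|^2},$$
so $\dot\Box k=-\pa(\mu\,\pa k)$. If $w$ is near a node, then $\Box_\ve(H_{\ve,w}-H_w)$ is smooth. By elliptic regularity, $H_{\ve,w}-H_w$ is smooth in all variables. Differentiating the defining equations of $H_\ve$, we find
$$\pa\bp\dot H_w=\pa(\mu\,\pa H_w)-\pi f\rho,\qquad\int\dot H_w\rho=-\int H_wf\rho.$$
Now \eqref{varH} follows from the representation
\begin{equation}\label{rep}
k(z)=\int k\rho+\frac1\pi\int H_z\,\pa\bp k,
\end{equation}
which holds for every smooth function $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We regard $u=u_\ell$ as a distribution on $M$. It is smooth near the support of $\mu$. The charts at the nodes do not depend on $\ve$, so $H^*$ and $H$ have the same variation. By \eqref{varH} and $\ell(1)=b\chi$,
$$\delta_\mu\log\PP[\ell]=-\frac1{2\pi}\int\mu(\pa u)^2-b\chi\int uf\rho-b\,\ell(f).$$
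By \eqref{rep}, $\ell(f)=\frac1\pi\int u\,\pa\bp f$. By \eqref{varrho} and two integrations by parts, the last two terms add up to
$$-\frac b\pi\int u\,(\pa\bp f+\pi\chi\rho f)=-\frac b\pi\int\mu\rho\,\pa(\rho^{-1}\pa u).$$
Hence
$$\delta_\mu\PP[\ell]=-\frac1\pi\int\mu\Big(\frac12(\pa u)^2+b\rho\,\pa(\rho^{-1}\pa u)\Big)\PP[\ell].$$
We compare with \eqref{Tins} and apply $X(\pa_t,\pa_{t^*})$ to obtain
\begin{equation}\label{ward}
\delta_\mu\la X\ra=-\frac1\pi\int\mu\,\la(T_\bb-S)X\ra.
\end{equation}
By \eqref{dict}, this is the assertion.
\end{proof}

For $g=0$ the metric $\rho$ is not unique. The same proof with $\mu_\ve=0$ shows that $\PP[\ell]$ does not depend on its choice.

\begin{cor}
If a vector field $v$ is holomorphic near the nodes, then
\begin{equation}\label{local}
\LL_v^+\la X\ra=\sum_j\sum_{l\ge-1}\frac{v^{(l+1)}(z_j)}{(l+1)!}\la L_l^{(j)}X\ra.
\end{equation}
The same holds for the anti-linear part $\LL_v^-$, with $\bar v$ and $L_l^{*(j)}$.
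\end{cor}

\begin{proof}
Extend $v$ smoothly to $M$. The time-one flow of $\ve v$ has Beltrami coefficient $\mu_\ve=\ve\bp v+O(|\ve|^2)$. It is a conformal map $M_\ve\to M$ that transports the nodes and their charts. Thus $\delta_{\bp v}=\LL_v^+$. By Stokes' theorem, the right-hand side of \eqref{ward} equals $\sum_j\Res_{z_j}v\la(T_\bb-S)X\ra$. Since $S$ is holomorphic, \eqref{modes} gives \eqref{local}. For $\LL_v^-$, exchange $\pa$ and $\bp$ throughout.
\end{proof}

In particular, if $X$ is a product of singular vectors, then $\la X\ra$ is a differential at each node. Its vanishing then does not depend on the charts.

\subsection{Ward's equations of Eguchi-Ooguri type}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\mu$ be supported in a small disc $B$ of the uniformizing plane whose image in $M$ avoids the nodes, and extend $\mu$ invariantly under the uniformizing group. Let $f_\ve$ be a quasiconformal map of the plane with coefficient $\ve\mu$, normalized as below. It is holomorphic in $\ve$ and it induces a conformal map from $M_\ve$ onto the uniformized surface with moduli $m(\ve)$. By the chain rule,
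\begin{equation}\label{chain}
\delta_\mu\la X\ra=\Big(\LL_V^++\sum_\nu\dot m_\nu\,\pa_{m_\nu}\Big)\la X\ra,\qquad V=\pa_\ve f_\ve|_{\ve=0}.
\end{equation}
We claim that
\begin{equation}\label{V}
V(z)=-\frac1\pi\int_B\mu(\xi)\,v_\xi(z).
\end{equation}

\subsubsec{The genus zero case}
Normalize by $f_\ve(z)=z+O(1/z)$ at infinity. Then \eqref{V} is the Cauchy transform of $\mu$.

\subsubsec{The genus one case}
Normalize by $f_\ve(z+1)=f_\ve(z)+1$, so that $f_\ve(z+\tau)=f_\ve(z)+\tau(\ve)$. The field $v_\xi$ has period $1$, and $v_\xi(z+\tau)-v_\xi(z)=2\pi i$ by Legendre's relation. Thus the difference of the two sides of \eqref{V} is entire, has period $1$, and changes by a constant under $z\mapsto z+\tau$. It is therefore constant, and we remove the constant by translating $f_\ve$. This also shows that $Q_1=2\pi i$.

\subsubsec{The higher genus case}
Let $f_\ve$ fix $0,1,\infty$. By \cite[Chapter~V]{Ahl},
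$$V(z)=-\frac1\pi\int_\C\mu(\xi)\frac{z(z-1)}{\xi(\xi-1)(\xi-z)}.$$
Splitting the integral over the discs $\gamma B$ and using $\mu(\gamma\xi)|\gamma'(\xi)|^2=\mu(\xi)\gamma'(\xi)^2$, we obtain \eqref{V}.

\smallskip
Now substitute \eqref{V} and $\dot m_\nu=-\frac1\pi\int\mu Q_\nu$ into \eqref{chain}, and compare with \eqref{ward}. Since $\mu$ is arbitrary,
\begin{equation}\label{wardeq}
\la T_\bb(\xi)X\ra=\big(S(\xi)+\nabla_\xi\big)\la X\ra.
\end{equation}
The case $X=1$, $\bs=\bb$ is the second equation of the theorem. The first then follows from \eqref{dict} and Leibniz's rule.
\end{proof}

\subsection{BPZ operators}
Let $Y$ denote a polynomial in the variables of the nodes $z_1,\dots,z_n$. Our operators act on functions $G(Y)$ of the moduli and the nodes that depend linearly on $Y$. Put
$$(\check\LL_vG)(Y)=\sum_{j\ge1}\Big(v(z_j)\pa_{z_j}G(Y)+\sum_{l\ge0}\frac{v^{(l+1)}(z_j)}{(l+1)!}\,G(L_l^{(j)}Y)\Big).$$
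If $Y$ is a product of singular vectors of dimensions $\lambda_j$, this is the scalar operator $\sum_{j\ge1}(v(z_j)\pa_{z_j}+\lambda_jv'(z_j))$.

We define a linear map $\sw\mapsto\DD(\sw)$ on $\sV_\lambda$ by induction on the level, using the basis $L_{-k_1}\cdots L_{-k_p}|\lambda\ra$ with $k_1\ge\dots\ge k_p\ge1$. Let $\DD(L_{-1}^N|\lambda\ra)=\pa_{z_0}^N$. For a basis vector $L_{-k}\sw$ with $k\ge2$, let
\begin{align}\label{recursion}
\DD(L_{-k}\sw)=\underset{\xi=z_0}{\Res}\,\frac1{(\xi-z_0)^{k-1}}\Big[&\Big(S(\xi)+\sum_\nu Q_\nu(\xi)\pa_{m_\nu}+v_\xi(z_0)\pa_{z_0}+\check\LL_{v_\xi}\Big)\DD(\sw)\\
&+\sum_{l\ge0}\frac{v_\xi^{(l+1)}(z_0)}{(l+1)!}\,\DD(L_l\sw)\Big].\nonumber
\end{align}
By induction, a basis vector of level $N$ other than $L_{-1}^N|\lambda\ra$ gives an operator of order less than $N$. We set $\DD_{r,s}=\DD(\Delta_{r,s})$.

\begin{prop}\label{desc}
Let $\psi\in F_{\sigma_0}$ be a singular vector with $L_0\psi=\lambda\psi$. Then for all $U\in\UU$,
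$$\la(U\psi)\,Y\ra=\DD(U|\lambda\ra)\,\la\psi\,Y\ra$$
in the uniformizing chart.
\end{prop}

\begin{proof}
The map $U|\lambda\ra\mapsto U\psi$ is a Virasoro homomorphism. For $U=L_{-1}^N$ the assertion follows from \eqref{local}. For a basis element $L_{-k}U$ with $k\ge2$, take $X=(U\psi)Y$ in \eqref{wardeq} and expand the Lie derivative by \eqref{local}. By \eqref{modes}, the coefficient of $(\xi-z_0)^{k-2}$ on the left is $\la(L_{-k}U\psi)Y\ra$. By induction on the level, the coefficient on the right is \eqref{recursion} applied to $\la\psi Y\ra$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{desc} with $\psi=1$,
\begin{equation}\label{BPZ}
\DD_{r,s}\la Y\ra=\la(\iota_{\sigma_0}\Delta_{r,s})\,Y\ra.
\end{equation}
The right-hand side vanishes by Lemma~\ref{null}.
\end{proof}

\begin{eg*}
We have $\Delta_{2,1}=(L_{-1}^2-2a^2L_{-2})|\lambda(a)\ra$. Write $v_\xi(z)=1/(\xi-z)+\tilde v_\xi(z)$. The equation $\DD_{2,1}G=0$ then reads
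\begin{equation}\label{level2}
\frac1{2a^2}\pa_{z_0}^2G=\Big(S(z_0)+\sum_\nu Q_\nu(z_0)\pa_{m_\nu}+\tilde v_{z_0}(z_0)\pa_{z_0}+\lambda(a)\tilde v'_{z_0}(z_0)+\check\LL_{v_{z_0}}\Big)G.
\end{equation}
For $g=1$, dividing by $\PP_\bb$ gives \cite[Theorem~G]{KM}. For $g=0$, only the last term on the right survives.
\end{eg*}

\section{Non-vanishing of correlations in positive genus}

In positive genus the holomorphic and anti-holomorphic currents are correlated. We use this to read off the coefficient in Lemma~\ref{lead} from a correlation function.

\subsection{Divisors with a non-zero charge}
Off the diagonal, $\pa_\xi\pa_wH$ is a symmetric meromorphic bi-differential. Its only pole is a double pole on the diagonal, without residue. Moreover,
\begin{equation}\label{Bergman}
\pa_\xi\bp_wH(\xi,w)=\pi\sum_{\nu=1}^g\omega_\nu(\xi)\overline{\omega_\nu(w)},
\end{equation}
where $\{\omega_\nu\}$ is an orthonormal basis of holomorphic $1$-differentials. These two kernels are $-\E\,J(\xi)J(w)$ and $-\E\,J(\xi)\overline{J(w)}$; see \cite[Section~4.1]{KM}.

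\begin{proof}[Proof of Theorem~\ref{E}\textup{(a)}]
\emph{Step 1: reduction to singular vectors.}
Let $K$ be the space of all $X$ whose correlation on $M$ vanishes for all nodes and charts, and suppose that $K\ne0$. By \eqref{local}, $K$ is invariant under $L_l^{(j)}$ and $L_l^{*(j)}$ for $l\ge0$. In particular, it is graded by the levels in the separate factors. A non-zero homogeneous element $X\in K$ of least total level is annihilated by all these operators with $l\ge1$. By Lemma~\ref{lead} it is a product of singular vectors, say of levels $N_j,N_j^*$. After scaling,
$$X=\prod_jx_{j1}^{N_j}(x^*_{j1})^{N_j^*}+\text{monomials of degree less than }N,\qquad N=\sum_j(N_j+N_j^*).$$

Call the first derivatives $A_{jk},A^*_{jk}$ of $\log\PP[\ell]$ in $t_{jk},t_{jk}^*$ at zero the \emph{means}, and call the second derivatives the \emph{covariances}. Since $\log\PP[\ell]$ is quadratic in the parameters, $W=\la X\ra/\PP_\bs$ is a polynomial in these quantities, and
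\begin{equation}\label{W}
W=\prod_jA_{j1}^{N_j}(A_{j1}^*)^{N_j^*}+\text{terms of degree less than $N$ in the means}.
\end{equation}

\emph{Step 2: dependence on one node.}
We may assume that $\sigma_0\ne0$. Since $g\ge1$, by \eqref{Bergman} there is a closed curve $\gamma$ for which the holomorphic differential
$$\eta(\xi)=\oint_\gamma\pa_\xi\bp_wH(\xi,w)\,\dd\bar w$$
is not identically zero. We use one non-constant meromorphic function on $M$ as the chart at every node. Fix distinct points $o,z_1,\dots,z_n$ at which it is a chart and $\eta\ne0$. Let $M'$ be the complement of these points, of the zeros of $\eta$, and of the finitely many points where the function is not a chart. We let $z=z_0$ vary in $M'$ and deform $\gamma$ into $M'$.

Let $\bs^o$ be the divisor $\bs$ with $z$ replaced by $o$. Then
$$\pa h_\bs(\xi)=\pa h_{\bs^o}(\xi)+\sigma_0\int_o^z\pa_\xi\pa_wH\,\dd w+\sigma_0\int_o^z\pa_\xi\bp_wH\,\dd\bar w.$$
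The mean $A_{jk}$ is the coefficient of $(\xi-z_j)^{k-1}$ in the Laurent series of this function. Hence
\begin{equation}\label{means}
A_{jk}=f_{jk}(z)+\pi\sigma_0\sum_\nu\frac{\omega_\nu^{(k-1)}(z_j)}{(k-1)!}\,\overline{\int_o^z\omega_\nu},
\end{equation}
where $f_{jk}$ is holomorphic on the universal cover of $M'$. The same formula holds for $A^*_{jk}$, with the same factor $\sigma_0$ and with the holomorphic and anti-holomorphic objects exchanged. Each covariance is a finite sum of products of a holomorphic and an anti-holomorphic function of $z$, both single-valued on $M'$.

\emph{Step 3: monodromy.}
In all these expressions, replace the argument of the anti-holomorphic factors by an independent point $z'$ of the universal cover. A function that is holomorphic in $z$ and anti-holomorphic in $z'$ is determined by its values on the diagonal. Hence $W(z,z')\equiv0$. For the same reason, the means are invariant under the simultaneous action of a deck transformation on $z$ and $z'$, because they are single-valued on the diagonal.

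Regard $\gamma$ as a deck transformation and put $z'=\gamma^pz$, $p\in\Z$. The covariances do not depend on $p$. By \eqref{means}, $A_{jk}(z,\gamma^pz)$ is an affine function of $p$, with slope $\sigma_0\eta(z_j)$ when $k=1$. Likewise $A^*_{jk}(z,\gamma^pz)=A^*_{jk}(\gamma^{-p}z,z)$ is affine in $p$, with slope $-\sigma_0\overline{\eta(z_j)}$ when $k=1$. By \eqref{W}, $W(z,\gamma^pz)$ is a polynomial in $p$ whose coefficient at $p^N$ is
$$\pm\,\sigma_0^N\prod_j\eta(z_j)^{N_j}\,\overline{\eta(z_j)}^{\,N_j^*}\ne0.$$
This contradicts $W\equiv0$.
\end{proof}

\subsection{The zero divisor on a torus}

\begin{lem}\label{torus}
Let $g=1$ and $\bs=\boldsymbol0$. If $\psi\in F_0$ is a singular vector of even level $N$, then $\la\psi\ra$ is not identically zero as a function of $\tau$.
\end{lem}

\begin{proof}
In the flat chart all means vanish. The covariances are the Taylor coefficients of
$$\pa_z\pa_wH^*=\wp(z-w)-\frac1{(z-w)^2}+2\eta_1-\frac\pi{\Im\tau}.$$
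Only the covariance of $x_1$ with itself involves $\Im\tau$. By Wick's formula, $\la\psi\ra$ is a polynomial in $-\pi/\Im\tau$ with coefficients holomorphic in $\tau$. Its degree is at most $N/2$, and its coefficient in degree $N/2$ is $(N-1)!!$ times the coefficient of $x_1^N$ in $\psi$. This is non-zero by Lemma~\ref{lead}. Applying $(\Im\tau)^2\pa_{\bar\tau}$ to $\la\psi\ra$ exactly $N/2$ times therefore gives a non-zero constant.
\end{proof}

\section{Vanishing of correlations in genus zero}

In this section we decide, for every singular vector of every Fock module, whether its correlation with given OPE exponentials vanishes on the sphere.

In the identity chart of $\C$ we have $\pa h_\bs(\xi)=\sum\sigma_j/(\xi-z_j)$, and $\pa_z\pa_wH^*=0$ near $(z_0,z_0)$. Hence, for $\psi\in F_{\sigma_0}$,
\begin{equation}\label{sphere}
\la\psi\ra_\bs=\PP_\bs\cdot\psi\Big(x_k=-\sum_{j=1}^n\sigma_jy_j^k\Big),\qquad y_j=\frac1{z_j-z_0}.
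\end{equation}
We say that $\psi$ \emph{vanishes on the list} $(\sigma_1,\dots,\sigma_n)$ if the last factor is the zero polynomial in $y_1,\dots,y_n$. This makes sense for any list. The list is \emph{neutral} for $\psi\in F_\sigma$ if its sum is $2b-\sigma$. Vanishing is preserved when we delete a charge (set $y_j=0$) or merge two charges into their sum (set $y_j=y_k$). We write $(i|i')$ for the list of $i$ copies of $a$ and $i'$ copies of $a'$. Every statement below remains true when the roles of $a$ and $a'$ are exchanged.

Put
$$N_\sigma(d)=\lambda(\sigma+2d)-\lambda(\sigma)=-2d\,(b-\sigma-d).$$
We shall use the following elementary facts:
\begin{gather}
N_\sigma(d)=N_\sigma(\tilde d)\iff\tilde d\in\{d,\ b-\sigma-d\},\label{roots}\\
\frac{\kappa(\kappa-1)}{2a^2}+\kappa=\lambda(\kappa/a).\label{indicial}
\end{gather}
If $\sigma=\sigma_{-r,-s}$, then $b-\sigma=ra+sa'$ and $N_\sigma(ra)=N_\sigma(sa')=rs$.

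\subsection{Splitting of charges}
For a charge $\sigma$, let $\sn(\sigma)$ be the least $i\ge0$ with $\sigma-ia\in\Z_{\ge0}\,a'$, and let $\sn'(\sigma)$ be the least $i'\ge0$ with $\sigma-i'a'\in\Z_{\ge0}\,a$. Both are finite if $\sigma$ is degenerate, and we set both equal to $\infty$ otherwise. For a list $(\sigma_1,\dots,\sigma_n)$ put
$$\sn=\sum_j\sn(\sigma_j),\qquad\sn'=\sum_j\sn'(\sigma_j).$$

\begin{lem}\label{split}
If a singular vector $\psi$ vanishes on a neutral list, then all charges of the list are degenerate, and $\psi$ vanishes on $(\sn|\sn')$.
\end{lem}

\begin{proof}
We first show that if $\sigma_1\notin\Z_{\ge0}\,a'$, then $\psi$ also vanishes on the neutral list $(a,\sigma_1-a,\sigma_2,\dots,\sigma_n)$. Place the charges $a$ and $\sigma_1-a$ at $z$ and $z_1$, and suppose that the correlation $G$ of $\psi$ with this list is not identically zero. By hypothesis the last factor in \eqref{sphere} vanishes on $z=z_1$, say to order $k\ge1$. Thus
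$$G=|z-z_1|^{2a(\sigma_1-a)}(z-z_1)^k\,G_1,$$
where $G_1$ is smooth near $z=z_1$ and not identically zero there. By Theorem~\ref{C}, $G$ satisfies the level two equation \eqref{level2} at $z$. The most singular terms of this equation as $z\to z_1$ give
$$\frac{\kappa(\kappa-1)}{2a^2}=-\kappa+\lambda(\sigma_1-a),\qquad\kappa=a(\sigma_1-a)+k.$$
By \eqref{indicial}, $\lambda(\sigma_1-a-2ka')=\lambda(\sigma_1-a)$. Since $k\ne0$, this means $\sigma_1=b+a+ka'=(k-1)a'$, a contradiction.

If $\sigma_1$ were not degenerate, we could split off the charge $a$ indefinitely. After deleting the other charges, $\psi$ would vanish on $(i|0)$ for every $i$. Power sums are algebraically independent, so this would force $\psi=0$.

Hence every $\sigma_j$ is degenerate. Split off $\sn(\sigma_j)$ copies of $a$. The remainder $\tilde\sigma_j$ satisfies $\sn'(\tilde\sigma_j)\ge\sn'(\sigma_j)$, so we can then split off $\sn'(\sigma_j)$ copies of $a'$. We do this for every $j$ and delete what is left.
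\end{proof}

\subsection{Fusion with a field of level two}
Let $\psi\in F_\sigma$ be a singular vector of level $N$. Let $e$ be the degree in $y$ of the shifted polynomial $\psi^y=\psi(x_1-ay,x_2-ay^2,\dots)$. Define $\psi_k\in F_{\sigma+a}$ by
\begin{equation}\label{expansion}
\exp\Big(a\sum_{l\ge1}\frac{x_lz^l}l\Big)\psi^{1/z}=\sum_{k\ge0}z^{k-e}\psi_k.
\end{equation}
Thus $\psi_0\ne0$ is the leading coefficient of $\psi^y$. The recursion in the next lemma is of the kind used in \cite{BDIZ} to construct singular vectors.

\begin{lem}\label{fusion}
Put $I_k=N_\sigma((e-k)a')-N$.
\begin{enumerate}
\item[(a)] The vector $\psi_0$ is singular of level $N-e$, and
\begin{equation}\label{frob}
I_k\psi_k=\sum_{l=1}^kL_{-l}\psi_{k-l}\qquad(k\ge0).
\end{equation}
In particular, $N=N_\sigma(ea')$ and $N-e=N_{\sigma+a}(ea')$.
\item[(b)] If $\psi$ vanishes on a list $(a,\mathbf A)$, then $\psi_0$ vanishes on $\mathbf A$. The converse holds if $(a,\mathbf A)$ is neutral for $\psi$ and $I_k\ne0$ for $1\le k\le e$.
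\end{enumerate}
\end{lem}

\begin{proof}
(a) The left-hand side of \eqref{expansion} is $z^{-a\sigma}\mathcal V(z)\psi$, where $\mathcal V(z)$ is the standard vertex operator of charge $a$ from $F_\sigma$ to $F_{\sigma+a}$; see \cite{TK}. It satisfies
\begin{gather*}
[L_l,\mathcal V(z)]=z^l\big(z\pa+(l+1)\lambda(a)\big)\mathcal V(z),\\
\frac1{2a^2}\pa^2\mathcal V(z)=\sum_{l\le-2}z^{-l-2}L_l\,\mathcal V(z)+\mathcal V(z)\sum_{l\ge-1}z^{-l-2}L_l.
\end{gather*}
The second identity is the operator form of $\iota_a\Delta_{2,1}=0$. Indeed, with $\alpha(z)=\sum\alpha_kz^{-k-1}$, both sides equal ${:}(\frac12\alpha^2+(a+b)\pa\alpha)\mathcal V{:}$, because $a+b=1/(2a)$.

Apply the first identity to $\psi$ with $l\ge1$. The lowest power of $z$ gives $L_l\psi_0=0$. Next apply the second identity to $\psi$, and use $\mathcal VL_{-1}=(L_{-1}-\pa)\mathcal V$. This yields
$$\Big(\frac{z^2\pa^2}{2a^2}+z\pa-\lambda(\sigma)-N\Big)\mathcal V(z)\psi=\sum_{l\ge1}z^lL_{-l}\,\mathcal V(z)\psi.$$
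Compare the coefficients of $z^\kappa$ with $\kappa=a\sigma+k-e=a(\sigma+2(e-k)a')$. By \eqref{indicial} we get \eqref{frob}. The case $k=0$ gives $N=N_\sigma(ea')$. Finally, $N_{\sigma+a}(ea')=N_\sigma(ea')+2eaa'=N-e$.

(b) The first assertion holds because $\psi_0$ is a coefficient of $\psi^y$. For the converse, \eqref{frob} shows that $\psi_0,\dots,\psi_e$ lie in $\UU\psi_0$. By Proposition~\ref{desc} and \eqref{sphere}, they all vanish on $\mathbf A$. By \eqref{expansion}, the coefficients of $\psi^y$ lie in the polynomial ideal that they generate.
\end{proof}

\subsection{The case where $a/a'$ is not a positive rational number}
This case includes every real $b$. The description of the singular vectors in the next proposition is classical \cite{FF}, and the argument recovers it along the way.

\begin{prop}\label{generic}
Suppose that $a/a'\notin\Q_{>0}$, and let $\psi\in F_\sigma$ be singular of level $N\ge1$. Then there is a unique pair $r,s\ge1$ with $\sigma=\sigma_{-r,-s}$ and $N=rs$. The vector $\psi$ vanishes on a neutral list if and only if $\sn<r$.
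\end{prop}

\begin{proof}
For any such pair, $N=N_\sigma(ea')$ and \eqref{roots} give $ea'\in\{sa',ra\}$, and hence $e=s$. This proves uniqueness.

We show by induction on $N$ that the pair exists, that $\psi$ does not vanish on $(r|0)$, and that $\psi$ vanishes on $(r-1|s-1)$. We have $e\ge1$ because $N_\sigma(0)=0$. If $e=N$, then $N_{\sigma+a}(ea')=0$, so $b-\sigma=a+ea'$, and we take $(r,s)=(1,e)$. If $e<N$, let $(r-1,s)$ be the pair attached to $\psi_0$. Then $N_{\sigma+a}(ea')=N_{\sigma+a}(sa')$ gives $e=s$ as before, so $(r,s)$ is the pair for $\psi$.

In both cases $\psi_0$ does not vanish on $(r-1|0)$; for $r=1$ it is a non-zero constant. By Lemma~\ref{fusion}(b), $\psi$ does not vanish on $(r|0)$.

If $r=s=1$, then $\psi$ is a multiple of $x_1$ and vanishes on the empty list. Otherwise, by symmetry, we may assume that $r\ge2$. Then $\psi_0$ vanishes on $(r-2|s-1)$. For $1\le k\le s$ we have $I_k\ne0$, since $(s-k)a'\notin\{sa',ra\}$. By Lemma~\ref{fusion}(b), $\psi$ vanishes on $(r-1|s-1)$. This completes the induction.

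If $\psi$ vanishes on a neutral list, then it vanishes on $(\sn|0)$ by Lemma~\ref{split}, so $\sn<r$. Conversely, suppose that $\sn<r$, and write $\sigma_j=\sn(\sigma_j)a+l_ja'$ with $l_j\ge0$. Neutrality says that
\begin{equation}\label{defect}
ka+la'=0,\qquad\text{where}\quad k=r-1-\sn\ge0,\quad l=s-1-\sum_jl_j.
\end{equation}
As $a/a'\notin\Q_{>0}$, either $k=l=0$ or both are positive. So the list is obtained from $(r-1|s-1)$ by deleting and merging charges and adding zero charges. Hence $\psi$ vanishes on it.
\end{proof}

\subsection{The case where $a/a'$ is a positive rational number}

\begin{prop}\label{rational}
Suppose that $a/a'=p/q$ with coprime $p,q\ge1$. Let $\psi\in F_\sigma$ be singular of level $N$, and consider a neutral list of degenerate charges. Then $\psi$ does not vanish on the list if and only if
\begin{equation}\label{box}
N=N_\sigma(ia+i'a'),\qquad0\le i<q,\quad0\le i'<p,
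\end{equation}
for some integers $i\le\sn$ and $i'\le\sn'$.
\end{prop}

\begin{proof}
\emph{Sufficiency.} By Lemma~\ref{split}, it is enough to show that \eqref{box} implies that $\psi$ does not vanish on $(i|i')$. We use induction on $i+i'$. If $i=i'=0$, then $\psi$ is a non-zero constant. Otherwise we may assume that $i\ge1$. Put $d=ia+i'a'$. Since $0<i<q$, the ratio $d/a'$ is not an integer. By \eqref{roots}, we must have $ea'=b-\sigma-d$. Hence $\psi_0$ has level $N_{\sigma+a}(ea')=N_{\sigma+a}(d-a)$. By induction it does not vanish on $(i-1|i')$, and Lemma~\ref{fusion}(b) applies.

\emph{Necessity for the lists $(R-1|R'-1)$.} Here $\sigma=\sigma_{-R,-R'}$. We prove by induction on $R+R'$ that if $\psi$ does not vanish on this list, then \eqref{box} holds with
\begin{equation}\label{half}
2i<R,\qquad2i'<R'.
\end{equation}
If $R=R'=1$, the list is empty and $N=0$. Otherwise we may assume that $R\ge2$.

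We claim that $I_k\ne0$ for all $k\ge1$. If $k\ge1$ is the first index with $I_k=0$, then \eqref{frob} gives $U\psi_0=0$ for some $U\in\UU$ with a non-zero coefficient at $L_{-1}^k$. The charge $\sigma+a=b-(R-1)a-R'a'$ is not degenerate, because $a/a'>0$. By (F2), $F_{\sigma+a}$ is a free $\UU$-module. Thus $U\psi_0\ne0$, and the claim follows.

By Lemma~\ref{fusion}(b), $\psi_0$ does not vanish on $(R-2|R'-1)$. By induction,
$$N_{\sigma+a}(ea')=N_{\sigma+a}(i_0a+i'a'),$$
where $0\le i_0<q$, $2i_0<R-1$, $0\le i'<p$ and $2i'<R'$. If $ea'=i_0a+i'a'$, we take $i=i_0$. Otherwise put $i=i_0+1\le q$. By \eqref{roots},
$$ea'=(R-i)a+(R'-i')a',\qquad\text{and so}\qquad N=N_\sigma(ea')=N_\sigma(ia+i'a').$$
Since $e$ is an integer, $q$ divides $R-i$. Since $R-i>0$, we get $R-i\ge q$. If $i=q$, then $ia+i'a'=(p+i')a'$, so $I_k=0$ for
$$k=e-p-i'=\Big(\frac{R-i}q-1\Big)p+(R'-2i')\ge1.$$
This contradicts the claim. Therefore $i<q$ and $2i<i+q\le R$, which completes the induction.

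\emph{Necessity in general.} Up to zero charges, the given list arises by merging from a list $(R-1|R'-1)$ with $R-1=\sn$. It also arises from a second such list with $R'-1=\sn'$. If $\psi$ does not vanish on the given list, then it vanishes on neither of these. We obtain two pairs satisfying \eqref{box}, the first with $i\le\sn$ and the second with $i'\le\sn'$. By \eqref{half}, both satisfy $(ia+i'a')/(b-\sigma)<\frac12$. By \eqref{roots} they give the same value of $ia+i'a'$. Since $p$ and $q$ are coprime and $0\le i<q$, the two pairs coincide.
\end{proof}

\section{Classification of the equations}

We now combine the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{D}]
By \eqref{BPZ}, we have $\DD_{r,s}\PP_\bs=\la\psi\ra_\bs$ with $\psi=\iota_{\sigma_0}\Delta_{r,s}$. If (i) or (ii) holds, then $\psi=0$ by Lemma~\ref{null}. Assume from now on that both fail. Then $\sigma_0=\sigma_{-r,-s}$ and $\psi$ is a singular vector of level $rs$. In particular, the vanishing of $\la\psi\ra_\bs$ does not depend on the charts. We must show that $\la\psi\ra_\bs\equiv0$ exactly when (iii) or (iv) holds.

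\subsubsec{The positive genus case}
If some charge is non-zero, then $\la\psi\ra_\bs\not\equiv0$ by Theorem~\ref{E}(a). Suppose that all charges are zero. Since (ii) fails for $k=l=1$, we have $b\ne0$, so $g=1$ by \eqref{NC}. The equation $\sigma_{-r,-s}=0$ reads $(r+1)a+(s+1)a'=0$. If $r$ and $s$ were both odd, then (ii) would hold with $k=(r+1)/2$ and $l=(s+1)/2$. Hence $rs$ is even, and $\la\psi\ra_\bs\not\equiv0$ by Lemma~\ref{torus}.

\subsubsec{The genus zero case with $a/a'\notin\Q_{>0}$}
Here (iv) is impossible. By Proposition~\ref{generic}, the equation holds exactly when $\sn<r$. Condition (iii) implies $\sn<r$. Conversely, if $\sn<r$, then the integers in \eqref{defect} satisfy either $k=l=0$, or $1\le k<r$ and $1\le l<s$. The second alternative is excluded because (ii) fails, and the first gives (iii).

\subsubsec{The genus zero case with $a/a'=p/q>0$}
By Lemma~\ref{split}, we may assume that $\sigma_1,\dots,\sigma_n$ are degenerate. Then (iv) says that $r\ge q$ and $s\ge p$. By \eqref{roots}, condition \eqref{box} with $N=rs$ requires $ia+i'a'\in\{ra,sa'\}$. By coprimality, $(i,i')$ must then be $(r,0)$ or $(0,s)$. Proposition~\ref{rational} therefore shows that the equation holds if and only if
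$$(r\ge q\ \text{ or }\ \sn<r)\qquad\text{and}\qquad(s\ge p\ \text{ or }\ \sn'<s).$$
Each of (iii) and (iv) implies this. Conversely, suppose that it holds and (iv) fails. By symmetry we may assume that $r<q$, and then $\sn<r$. In \eqref{defect}, $q$ divides $k$ and $0\le k<q$. Thus $k=l=0$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}\textup{(b)}]
If $\sigma_0=\sigma_{r,s}$ with $r,s\ge1$, then $\Delta_{r,s}$ is a Virasoro equation. If $g=0$ and $\sigma_j=\sigma_{r_j,s_j}$ is degenerate for every $j\ge1$, define $r$ and $s$ by the sums in Theorem~\ref{D}(iii). Then $\sigma_0=\sigma_{-r,-s}$ by \eqref{NC}, and $\Delta_{r,s}$ is again a Virasoro equation.

Conversely, let $\sw\ne0$ be a Virasoro equation, and suppose that $\sigma_0$ is not degenerate. Then $\sigma_0\ne0=\sigma_{1,1}$, and $\iota_{\sigma_0}\sw\ne0$ by (F2). Part (a) forces $g=0$. The vectors of $F_{\sigma_0}$ whose correlations vanish for all nodes and charts form a non-zero space. By \eqref{local} it is invariant under $L_l$ for $l\ge0$, so it contains a singular vector. By Lemma~\ref{split}, the charges $\sigma_1,\dots,\sigma_n$ are degenerate.
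\end{proof}

\end{document}
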